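\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newtcolorbox{algobox}[1]{breakable,colback=black!4,colframe=black!60,boxrule=.7pt,title={#1},fonttitle=\bfseries}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{external}{External result}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\A}{\mathcal A}

\title{A Tractability Boundary for Longest Plane Spanning Trees:\\ Bounded Versus Unbounded Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{plane spanning tree} connects $n$ given points in the plane by noncrossing straight segments. Its \emph{diameter} is the largest number of edges on a path. Finding a longest such tree is a problem of Alon, Rajagopalan and Suri, and the published approximation algorithms return trees of small diameter. Cabello, Hoffmann, Klost, Mulzer and Tkadlec computed a longest plane tree of diameter at most three in polynomial time. They left open whether this is possible for any fixed diameter $d\ge4$, and whether letting $d$ grow would give an approximation scheme.

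We settle both questions. For every fixed $d$, a longest plane spanning tree of diameter at most $d$ can be found in $O(n^{\lfloor 3d/2\rfloor+1})$ time. The algorithm works for arbitrary edge weights. In that generality the exponent cannot be made $o(d)$ unless the Exponential Time Hypothesis fails. The method uses the fact that a triangulation containing the unknown tree has small radius, so its separators can be listed in advance.

The second question has a negative answer. On suitable point sets, every plane tree with at least $11/12+\varepsilon$ times the optimal length has diameter $\Omega(\varepsilon^3n)$. The previous upper bound on the ratio for diameter $d$ was $1-\Theta(d^{-3})$. Finally, we show that the problem without a diameter bound has a quasi-polynomial-time approximation scheme.
\end{abstract}

\section{Introduction}

\subsection{Framework and Computational Questions}

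Let $P$ be a set of $n$ points in the plane, no three collinear. A shortest spanning tree of $P$ never crosses itself, whereas a longest one usually does. Forbidding crossings therefore changes the maximization problem substantially. Alon, Rajagopalan and Suri~\cite{ARS} introduced the resulting \emph{longest plane spanning tree} problem and conjectured that it is NP-hard. Write $\OPT$ for its optimal length, and $\OPT_d$ for the optimum over trees of diameter at most $d$.

Approximation algorithms for this problem construct a few stars or similar shallow trees and return the longest. It is natural to try to optimize over \emph{all} shallow trees. There are exponentially many already for $d=3$. Cabello et al.~\cite{CHKMT} solved that case and a special family with $d=4$, and left two questions open.
\begin{enumerate}[label=(Q\arabic*)]
\item Can $\OPT_d$ be computed in polynomial time for fixed $d\ge4$?
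\item Does the worst-case ratio $\OPT_d/\OPT$ tend to one as $d$ grows?
\end{enumerate}
Two positive answers would give a polynomial-time approximation scheme. The bounds of~\cite{CHKMT} are consistent with diameter $O(\varepsilon^{-1/3})$ sufficing for ratio $1-\varepsilon$.

\subsection{Contributions and Techniques}

We answer (Q1) positively and (Q2) negatively. Table~\ref{tab:results} lists these results and two complementary ones.

\begin{table}[htbp]
\centering\small
\caption{Results. The earlier bounds are from~\cite{CHKMT}. ETH is the Exponential Time Hypothesis.}
\label{tab:results}
\begin{tabular}{@{}lll@{}}
\toprule
Question & Earlier & This paper\\
\midrule
Computing $\OPT_d$ & $O(n^4)$ for $d=3$ & $O(n^{\lfloor3d/2\rfloor+1})$ for every fixed $d$\\
Lower bound, $0/1$ weights & --- & no $f(d)n^{o(d)}$ algorithm under ETH\\
Worst $\OPT_d/\OPT$, $d\ge4$ & at most $1-\Theta(d^{-3})$ & at most $11/12$\\
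Approximating $\OPT$ & $0.546$, polynomial time & $1-\varepsilon$, time $n^{O(\varepsilon^{-2}\log^3n)}$\\
\bottomrule
\end{tabular}
\end{table}

The exact algorithm transfers an idea of Birmpas et al.~\cite{IRV} from voting to geometry. They study instant-runoff voting on planar graphs, which can have large treewidth. They show that the planar graph determined by an unknown \emph{solution} has a vertex adjacent to all others, and hence has bounded width. They then list all short separator descriptions from the input and combine them by dynamic programming. Completeness follows the hidden decomposition of a true solution. Soundness is proved separately, for every combination that the program can form.

In our problem the available segments form a complete graph with many crossings. However, any triangulation containing a tree of diameter $d$ has a vertex within $O(d)$ steps of all others. It therefore decomposes along cycles of $O(d)$ input points, and we can list all such cycles.

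The work lies in soundness. Pieces chosen independently might overlap, miss a point, or give one point several parents. We exclude all three possibilities without any compatibility test between pieces. Each state carries a formal sum of directed segments, and cancellation of these sums forces the chosen triangles to tile a surrounding frame. Planar duality then forces the chosen edges to form a spanning tree.

For (Q2), we place dense rows of points inside the triangles of a long zigzag. The zigzag lets every one of these points have a long edge. A tree of small diameter must instead group its long edges into few fans, and fans can serve only about five sixths of the points.

\subsection{Related Work}

The longest star has length at least $\OPT/2$~\cite{ARS}. A sequence of improvements, beginning with Dumitrescu and T\'oth~\cite{DT} and Biniaz et al.~\cite{Biniaz}, led to the ratio $0.546$ of~\cite{CHKMT}, attained with diameter four. That paper also gives point sets with
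\[
 \OPT_d\le\Bigl(1-\frac{6}{(d+1)(d+2)(2d+3)}\Bigr)\OPT,
\]
and bounds the worst-case ratio for $d=3$ by $5/6$. Its algorithm for diameter four applies when every edge meets one of three specified convex-hull points.

That small radius implies small treewidth in planar graphs is due to Robertson and Seymour~\cite{RS}. Marx and Pilipczuk~\cite{MP} enumerate separators of an unknown Voronoi diagram. The closest geometric algorithms are those of Alvarez et al.~\cite{ABCR}, for crossing-free structures on point sets with few convex layers, and of Marx and Miltzow~\cite{MM}, who use the layers of the unknown triangulation itself. Both use short paths as separators. Neither addresses (Q1) or (Q2).

Our recurrence has the form of the polygon-triangulation recurrence~\cite{Klincsek}. Describing triangulations by boundary cancellation goes back to~\cite{DHH,DHSS}. The lower bound uses Grid Tiling~\cite{MS,Cygan} and segment gadgets in the style of Marx~\cite{Marx}. The approximation scheme applies the balanced-cut method of Adamaszek, Har-Peled and Wiese~\cite{AHW}, which Karpinski et al.~\cite{KLS} used to count crossing-free structures approximately.

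\section{Geometric Model and Structural Foundations}\label{sec:model}

Throughout, $n\ge3$ and $d\ge2$. A \emph{plane graph} on a point set has straight edges that meet only at common endpoints. The Euclidean length of an edge set $T$ is $|T|$. More generally, the input may give a symmetric real weight $w(pq)$ for each pair of points, and $w(T)$ is the total weight. As in~\cite{CHKMT}, we count real-RAM operations. For rational coordinates and weights, the exact algorithm also has polynomial bit complexity.

\begin{external}[Standard facts]\label{ext:standard}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every plane graph on at least three points, no three collinear, extends to a triangulation of those points. In particular, every plane forest extends to a plane spanning tree.
\item In a connected plane graph, an edge set is a spanning tree if and only if the duals of the other edges form a spanning tree of the dual graph.
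\item Put $h=\lfloor d/2\rfloor$. A tree with at least two vertices has diameter at most $d$ if and only if all its vertices are within $h$ steps of a \emph{centre} $C$. Here $C$ is one vertex if $d$ is even, and two adjacent vertices if $d$ is odd.
\end{enumerate}
\end{external}

Add three \emph{frame points} $z_1,z_2,z_3$, in counterclockwise order, whose triangle $\Delta$ contains $P$ in its interior. Choose them so that $P^+=P\cup\{z_1,z_2,z_3\}$ has no three collinear points. Edges at frame points have weight zero, and frame indices are read modulo three. An \emph{empty triangle} is a counterclockwise triple from $P^+$ with no point of $P^+$ in its interior.

\begin{definition}[Chains]\label{def:chain}
A \emph{chain} is a formal integer combination of directed segments $[p,q]$ on $P^+$, subject to $[q,p]=-[p,q]$. The boundary of a triangle is
\[
 \partial(p,q,r)=[p,q]+[q,r]+[r,p].
\]
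The \emph{signed area} is the linear function on chains with $\area([p,q])=\tfrac12\det(p,q)$.
\end{definition}

The boundary of a counterclockwise triangle has positive signed area.

\begin{lemma}[Tiling]\label{lem:tiling}
Let $\tau_1,\ldots,\tau_s$ be empty triangles, with repetitions allowed. If $\sum_i\partial\tau_i=\partial\Delta$, then they are distinct and are exactly the bounded faces of a triangulation of $P^+$.
\end{lemma}
\begin{proof}
Take a point $x$ on no line through two points of $P^+$. Assign to $[p,q]$ the signed angle it subtends at $x$, divided by $2\pi$, and extend linearly. On the boundary of a counterclockwise triangle, this function is one if the triangle contains $x$ and zero otherwise. Hence $x$ lies in exactly one $\tau_i$ if $x\in\Delta$, and in none otherwise. Such points $x$ are dense, so the triangles have disjoint interiors and their union is $\Delta$.

Every point of $P^+$ lies in some $\tau_i$. By emptiness and general position, it is a corner of that triangle. If two sides crossed, or a side entered another triangle, then two interiors would overlap. So the sides form a plane graph on $P^+$ whose bounded faces are the $\tau_i$.
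\end{proof}

\section{Plane Trees of Bounded Diameter}\label{sec:exact}

This section answers (Q1) for arbitrary weights. We first describe the decomposition of a true solution, and then a family of states that contains it.

\subsection{The Unknown Triangulation Has Short Separators}

\begin{lemma}\label{lem:structure}
Let $T$ be a plane spanning tree of $P$. There is a triangulation $\Theta$ of $P^+$ with a spanning tree $T^+$ obtained from $T$ by attaching the frame points as leaves.
\end{lemma}
\begin{proof}
Extend $T$ to a triangulation $\Theta$ of $P^+$. Each $z_i$ has a neighbour in $P$, since otherwise $\Delta$ would be a bounded face. Add one such edge for each $i$.
\end{proof}

By External result~\ref{ext:standard}(ii), the edges outside $T^+$ give a spanning tree of the dual of $\Theta$. Root it at the outer face. The side that a triangle shares with its parent is its \emph{entry side}. Each of its other sides is an edge of $T^+$ or the entry side of a child. The three sides of $\Delta$ are entry sides.

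If $T$ has diameter at most $d$, each entry side closes a cycle with at most $d+2$ edges of $T^+$. These cycles are our separators.

\subsection{Enumerating Separators Without Knowing the Tree}

Fix a proposed centre $C\subseteq P$, with one point if $d$ is even and two if $d$ is odd.

\begin{definition}[Address tree]\label{def:address}
An \emph{inner address} is a sequence $(p_0,\ldots,p_j)$ of distinct points of $P$ with $0\le j\le h$, $p_0\in C$ and $p_1,\ldots,p_j\notin C$. A \emph{frame address} is an inner address followed by one frame point. Write $\pt(\alpha)$ for the last point of an address $\alpha$.

The \emph{address tree} $\A$ has all addresses as nodes. It joins each address to its one-point extensions. If $|C|=2$, it also joins the two one-point addresses.
\end{definition}

For fixed $d$, the tree $\A$ has $O(n^h)$ nodes. Frame addresses are leaves, and the inner addresses form a subtree of diameter at most $d$.

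A \emph{state} is an ordered pair $(\alpha,\beta)$ of addresses with different last points. It is \emph{terminal} if $\alpha$ and $\beta$ are adjacent in $\A$. Let $W(\beta,\alpha)$ be the sum of $[\pt(\gamma),\pt(\gamma')]$ over the steps $\gamma\to\gamma'$ of the path from $\beta$ to $\alpha$ in $\A$. The \emph{boundary} of the state is
\[
 Z(\alpha,\beta)=[\pt(\alpha),\pt(\beta)]+W(\beta,\alpha).
\]
We do not require it to be a simple polygon.

\begin{lemma}\label{lem:identity}
A terminal state has boundary zero. If $\alpha,\beta,\gamma$ have distinct last points $p,q,r$, respectively, then
\begin{equation}\label{eq:identity}
 Z(\alpha,\beta)=\partial(p,q,r)+Z(\alpha,\gamma)+Z(\gamma,\beta).
\end{equation}
If $\pt(\alpha_i)=z_i$ for $i=1,2,3$, then $\sum_iZ(\alpha_i,\alpha_{i+1})=\partial\Delta$.
\end{lemma}
\begin{proof}
A terminal state has boundary $[p,q]+[q,p]=0$. A closed walk in a tree uses each edge equally often in both directions. Thus $W(\beta,\gamma)+W(\gamma,\alpha)=W(\beta,\alpha)$. Together with $\partial(p,q,r)+[p,r]+[r,q]=[p,q]$, this gives~\eqref{eq:identity}. In the last assertion the three paths form a closed walk, so their chains cancel.
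\end{proof}

\subsection{The Recurrence}

Call a state \emph{admissible} if its boundary has nonnegative signed area. A \emph{split} of a nonterminal state $(\alpha,\beta)$ is an address $\gamma$ such that $(\pt(\alpha),\pt(\beta),\pt(\gamma))$ is an empty triangle and both $(\alpha,\gamma)$ and $(\gamma,\beta)$ are admissible. For admissible states define
\begin{equation}\label{eq:recurrence}
 F(\alpha,\beta)=
 \begin{cases}
 \tfrac12\,w(\pt(\alpha)\pt(\beta)),&\text{if the state is terminal},\\[1mm]
 \displaystyle\max_{\text{splits }\gamma}\bigl(F(\alpha,\gamma)+F(\gamma,\beta)\bigr),&\text{otherwise}.
 \end{cases}
\end{equation}
An empty maximum is $-\infty$. By~\eqref{eq:identity}, both states of a split have strictly smaller signed area than the state being split. The recurrence is therefore well defined.

\begin{algobox}{I. BoundedDiameterPlaneTree}
\textbf{Input:} Points $P$, weights $w$, and a bound $d$.\par
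\textbf{Output:} A maximum-weight plane spanning tree of diameter at most $d$.
\begin{enumerate}[leftmargin=6mm,itemsep=.3ex]
\item Add the frame and tabulate the empty triangles.
\item For each proposed centre $C$, build $\A$. Evaluate~\eqref{eq:recurrence} on the admissible states in order of increasing signed area.
\item Over all $C$ and all addresses $\alpha_1,\alpha_2,\alpha_3$ with $\pt(\alpha_i)=z_i$ that give three admissible states, maximize
\[
 F(\alpha_1,\alpha_2)+F(\alpha_2,\alpha_3)+F(\alpha_3,\alpha_1).
\]
\item Follow the maximizing splits down to terminal states. Return the segments $\pt(\alpha)\pt(\beta)$ of those terminal states whose last points both lie in $P$.
\end{enumerate}
\end{algobox}

\subsection{Soundness, Completeness and Running Time}

\begin{lemma}[Soundness]\label{lem:sound}
For any choice in Step~3 with finite value, Step~4 gives a plane spanning tree of $P$ with that weight and with diameter at most $d$.
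\end{lemma}
\begin{proof}
Unfold the three states into ordered binary trees, keeping repeated states as separate nodes. Leaves are terminal states. An internal node $(\alpha,\beta)$ with split $\gamma$ carries an empty triangle $(p,q,r)$. Call $pq$ its entry side. Its sides $pr$ and $rq$ correspond to its two children.

\emph{The triangles tile the frame.}
Sum~\eqref{eq:identity} over all internal nodes and apply the other two parts of Lemma~\ref{lem:identity}. The triangle boundaries add up to $\partial\Delta$. By Lemma~\ref{lem:tiling}, the internal nodes correspond bijectively to the bounded faces of a triangulation $\Theta$ of $P^+$.

\emph{The leaves give a spanning tree.}
The three roots are nonterminal, because frame addresses are never adjacent. Their entry sides are the sides of $\Delta$. Every other internal node shares its entry side with its parent's triangle. Joining the roots to the outer face thus turns the internal nodes into a spanning tree of the dual of $\Theta$, whose edges are dual to the entry sides. By External result~\ref{ext:standard}(ii), the remaining edges form a spanning tree $T^+$ of $\Theta$.

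An edge of $\Theta$ lies on exactly two faces. If it is an entry side, these faces are a triangle and its dual parent, and it corresponds to a leaf in neither. Otherwise both faces are bounded triangles, and it corresponds to a leaf in each. So the leaves list every edge of $T^+$ exactly twice and list nothing else. The value is therefore $w(T^+)$.

\emph{The diameter is at most $d$.}
Read the leaves from left to right through the three trees. Consecutive leaves share an address, so they form a closed walk in $\A$. The nodes and edges visited form a subtree $\A'$, whose image under $\pt$ is $T^+$.

Delete the frame addresses from $\A'$. They are leaves, so what remains is a tree of diameter at most $d$. Its image is the induced subgraph $T=T^+[P]$, including every point of $P$. Paths map to walks, so $T$ is connected and has diameter at most $d$. As a subgraph of $T^+$, it is plane and acyclic. Frame edges have weight zero, so $w(T)=w(T^+)$.
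\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If $T$ is a plane spanning tree of diameter at most $d$, then the maximum in Step~3 is at least $w(T)$.
\end{lemma}
\begin{proof}
Let $C$ be a centre of $T$, and take $\Theta$ and $T^+$ from Lemma~\ref{lem:structure}. For $p\in P^+$, let $\alpha_p$ be the shortest path in $T^+$ from $C$ to $p$. It is an address. The state $(\alpha_p,\alpha_q)$ is terminal exactly when $pq\in T^+$.

Consider a counterclockwise face $(p,q,r)$ with entry side $pq$. We claim that $(\alpha_p,\alpha_q)$ is admissible, and that its value is at least half the total weight of the $T^+$-sides of this triangle and its dual descendants, counted with multiplicity.

Induct upwards in the dual tree. Each of $(\alpha_p,\alpha_r)$ and $(\alpha_r,\alpha_q)$ is terminal or is the state of a child triangle. Both are therefore admissible, and $\alpha_r$ is a split. Equation~\eqref{eq:identity} gives admissibility of $(\alpha_p,\alpha_q)$, and~\eqref{eq:recurrence} gives the bound on its value.

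Apply the claim to the triangles entered through the three sides of $\Delta$. Their dual subtrees partition the bounded faces. Every edge of $T^+$ lies on two bounded faces, so the three values sum to at least $w(T^+)=w(T)$.
\end{proof}

\begin{theorem}[Bounded-diameter tractability]\label{thm:exact}
For every fixed $d\ge2$ and arbitrary edge weights, a maximum-weight plane spanning tree of diameter at most $d$ can be computed in $O(n^{\lfloor3d/2\rfloor+1})$ time. In particular, this holds for a longest such tree.
\end{theorem}
\begin{proof}
A star is feasible, so an optimum exists. Lemmas~\ref{lem:sound} and~\ref{lem:complete} give correctness. Step~1 takes $O(n^4)$ time. For each centre there are $O(n^{2h})$ states to sort and $O(n^h)$ possible splits per state. Step~3 considers $O(n^{3h})$ triples. There are $O(n)$ centres for even $d$ and $O(n^2)$ for odd $d$. The exponent is thus $3h+1$ or $3h+2$, which equals $\lfloor3d/2\rfloor+1\ge4$ in both cases.
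\end{proof}

For example, diameter four takes $O(n^7)$ time. Negating the weights solves the minimization problem as well.

\section{The Exponent Must Grow with the Diameter}\label{sec:hard}

The reduction in this section uses weights in $\{0,1\}$. We do not prove a lower bound for Euclidean lengths.

\subsection{The Source Problem}

An instance of \emph{Grid Tiling with $\le$} gives sets $S_{ij}\subseteq\{1,\ldots,M\}^2$ for $1\le i,j\le k$. A solution chooses $(x_{ij},y_{ij})\in S_{ij}$ for every cell $(i,j)$ so that $x_{ij}\le x_{i+1,j}$ and $y_{ij}\le y_{i,j+1}$ wherever these are defined.

\begin{external}[\cite{MS}; see {\cite[Chapter~14]{Cygan}}]\label{ext:grid}
Grid Tiling with $\le$ is W[1]-hard with parameter $k$. Unless ETH fails, it has no $f(k)M^{o(k)}$-time algorithm for any computable function $f$.
\end{external}

\subsection{Construction and Correctness}

Put $\delta=1/(1000M^2)$. Each $(x,y)\in S_{ij}$ gives one \emph{candidate segment}.
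\begin{itemize}
\item If $i+j$ is even, take the line through $(i+\frac12,\,j)$ and $\bigl(i,\,j+\delta(y+\frac{x}{10M})\bigr)$. Keep the part with abscissae from $i-1+\delta(x+\frac13)$ to $i+1+\delta(x-\frac13)$. Call it \emph{horizontal}.
\item If $i+j$ is odd, take the line through $(i,\,j+\frac12)$ and $\bigl(i+\delta(x+\frac{y}{10M}),\,j\bigr)$. Keep the part with ordinates from $j-1+\delta(y+\frac13)$ to $j+1+\delta(y-\frac13)$. Call it \emph{vertical}.
\end{itemize}
The point set consists of the candidate endpoints and the \emph{hubs} $(i+\frac12,j+\frac12)$ for $-1\le i,j\le k+1$. Candidates have weight one and all other segments have weight zero. Put $d=16k+40$.

All crossings and separations used below have inverse-polynomial margins. We may therefore move the points, one at a time on a polynomially fine grid, to make them distinct and put them in general position.

\begin{lemma}\label{lem:gadget}
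Two candidates of the same cell cross. Candidates of two cells adjacent in a row or column cross if their pairs violate the inequality between those cells, and are disjoint otherwise.
\end{lemma}
\begin{proof}
Candidates of one cell have different directions and a common interior point.

Each candidate stays within $5\delta M$ of its grid line and has slope at most $3\delta M$ relative to that line. Consider a horizontal candidate for $(x,y)\in S_{ij}$ and a vertical candidate for $(x',y')\in S_{i+1,j}$. At ordinates within $5\delta M$ of $j$, the vertical candidate has abscissa $i+1+\delta(x'+\theta)$, where
\[
 |\theta|\le\tfrac1{10}+15\delta M^2<\tfrac16.
\]
The horizontal candidate ends at abscissa $i+1+\delta(x-\frac13)$. It stops short if $x\le x'$ and crosses if $x\ge x'+1$. At its left end, the same calculation shows that it avoids a candidate for $(x'',y'')\in S_{i-1,j}$ exactly when $x''\le x$. Exchanging the axes gives the inequalities on second coordinates.
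\end{proof}

\begin{lemma}\label{lem:reduction}
The instance has a solution if and only if some plane spanning tree of diameter at most $d$ has weight at least $k^2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gadget}, a plane tree of weight at least $k^2$ contains exactly one candidate per cell, and their pairs form a solution.

Conversely, take the candidates of a solution. Candidates of nonadjacent cells come close only when two horizontal ones, or two vertical ones, end near the same grid point. The candidate of the intervening cell then separates them. So the chosen candidates are pairwise disjoint.

Two hubs at distance one lie on opposite sides of a unit grid edge. If no chosen candidate runs along that edge, join the hubs directly. Otherwise exactly one does, and it has an endpoint near an end of that edge. Join both hubs to this endpoint.

We check that the resulting graph is plane. The edges from hubs to endpoints follow half-diagonals of grid squares, so crossings could occur only near grid points. Near a grid point with odd coordinate sum there are at most two chosen endpoints, both of horizontal candidates. They lie to the left and right of the vertical candidate there, if one exists. All edges at the left endpoint leave to the west, northwest or southwest, and symmetrically at the right endpoint. So no crossing occurs. The even case is symmetric.

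Every vertex of this graph is within $4k+9$ steps of a fixed corner hub. Contract the chosen candidates, take a breadth-first tree from that hub, and expand them again. This gives a plane tree of depth at most $8k+19$ that contains all chosen candidates.

Extend this tree to a triangulation of its vertices. Every unused point lies in the convex hull of the hubs. Within each triangle, join all unused points to one corner. The result is a plane spanning tree of weight at least $k^2$ and diameter at most $2(8k+20)=d$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:hard}
Finding a maximum-weight plane spanning tree of diameter at most $d$ is W[1]-hard with parameter $d$, even for weights in $\{0,1\}$. Unless ETH fails, it has no $f(d)n^{o(d)}$-time algorithm for any computable $f$.
\end{theorem}
\begin{proof}
The construction takes polynomial time and has $n=O(k^2M^2)$ and $d=O(k)$. Apply Lemma~\ref{lem:reduction} and External result~\ref{ext:grid}.
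\end{proof}

\section{Small Diameter Loses a Constant Fraction}\label{sec:gap}

This section answers (Q2). From now on, weights are Euclidean lengths.

\subsection{Construction of the Point Set}

Fix positive integers $N,m$ and put $\sigma=2/(3m)$. The \emph{reference positions} of the points are:
\begin{align*}
 \text{left anchors}\quad&a_i=(0,i)&&(0\le i\le N),\\
 \text{red points}\quad&\bigl(1,\ i+(j-\tfrac12)\sigma\bigr)&&(0\le i<N,\ 1\le j\le m),\\
 \text{blue points}\quad&\bigl(2,\ i+\tfrac13+(j-\tfrac12)\sigma\bigr)&&(0\le i<N,\ 1\le j\le m),\\
 \text{right anchors}\quad&b_i=(3,i)&&(0\le i\le N).
\end{align*}
Thus $n=2mN+2N+2$. Points of one colour have heights at least $\sigma$ apart. A height interval of length $L$ contains at most $m(L+1)$ of them.

Perturb the points into general position so that all anchors are vertices of the convex hull. Make the perturbation small enough to preserve the orientation of every noncollinear triple, and the order of any two segments that meet the \emph{middle line} $x=3/2$ at different heights. Change no abscissa by more than $1/(4n)$.

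Finally, compress the vertical axis until every distance is within $1/n$ of the horizontal distance between the reference positions. Compression does not affect crossings. Call the resulting set $P_{N,m}$. Numerical heights below always refer to reference positions.

\begin{lemma}\label{lem:zigzag}
On $P_{N,m}$ we have $\OPT\ge4mN$.
\end{lemma}
\begin{proof}
The path $a_0b_0a_1b_1\cdots a_Nb_N$ divides the convex hull into triangles. The red points with index $i$ lie inside $a_ia_{i+1}b_i$; join them to $b_i$. The blue points with index $i$ lie inside $a_{i+1}b_ib_{i+1}$; join them to $a_{i+1}$. This is a plane spanning tree of length at least $3(2N+1)+4mN-1$.
\end{proof}

\subsection{The Order of the Long Edges}

Let $T$ be a plane spanning tree of $P_{N,m}$ with diameter at most $d$, rooted at $a_0$. A \emph{red edge} joins a red point to its parent when that parent is a right anchor. A \emph{blue edge} joins a blue point to its parent when that parent is a left anchor. Let $g$ be the number of these edges. Any other coloured point is at horizontal distance at most one from its parent. Hence
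\begin{equation}\label{eq:length}
 |T|\le3(2N+1)+2mN+g+1.
\end{equation}

List the red and blue edges as $e_1,\ldots,e_g$, from bottom to top along the middle line. For each, let $u$ and $v$ be its heights at $x=1$ and $x=2$, and put $t=u+v\in[0,2N]$. Its supporting line has height $2u-v$ at $x=0$ and $2v-u$ at $x=3$. So $2u-v$ is an integer for blue edges, and $2v-u$ is an integer for red edges. We write $\Delta u,\Delta v,\Delta t$ for the increases from an earlier edge to a later one.

\begin{lemma}\label{lem:monotone}
Always $\Delta u\ge0$ and $\Delta v\ge0$. Between two blue edges, the left anchor does not move down, $\Delta v\ge\sigma$, and $\Delta u\ge\Delta v/2$. Between two red edges, the right anchor does not move down, $\Delta u\ge\sigma$, and $\Delta v\ge\Delta u/2$.
\end{lemma}
\begin{proof}
The height at the middle line is $t/2$, so $\Delta t\ge0$. If one of $\Delta u,\Delta v$ were negative, the other would be positive. The reference segments would then cross properly, and so would the actual edges.

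Two blue edges have distinct blue endpoints, so $\Delta v\ge\sigma$. If the left anchor moved down, they would cross between $x=0$ and $x=2$. Thus $2\Delta u-\Delta v\ge0$. The red case is symmetric.
\end{proof}

A \emph{link} is a consecutive pair $(e_i,e_{i+1})$. It is a \emph{switch} if the two colours differ, and is \emph{monochromatic} otherwise.

\begin{lemma}\label{lem:switches}
There are at most $32N\sqrt m$ switches.
\end{lemma}
\begin{proof}
Put $\kappa=1/\sqrt m$. At most $2N/\kappa$ links have $\Delta t>\kappa$.

In any other switch, the values of $2v-u$ on the two edges differ by at most $2\kappa$. For its blue edge, $2u-v$ is an integer and $2v-u$ is within $2\kappa$ of an integer. Their sum $t$ is therefore within $2\kappa$ of one of $0,\ldots,2N$.

By Lemma~\ref{lem:monotone}, the $t$-values of blue edges are at least $3\sigma/2=1/m$ apart. So at most $(2N+1)(4\kappa m+1)$ blue edges arise in this way, each in at most two switches. The total is at most
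\[
 2N\sqrt m+2(2N+1)(4\sqrt m+1)\le32N\sqrt m.\qedhere
\]
\end{proof}

\subsection{Small Diameter Forces Few Fans}

Each switch has a left anchor, on its blue edge, and a right anchor, on its red edge. Neither moves down along the sequence of switches.

\begin{lemma}\label{lem:fans}
The switches can be divided into at most $2d+1$ consecutive groups, each with a common left anchor or a common right anchor.
\end{lemma}
\begin{proof}
Start a group with the first switch. Start a new group whenever both anchors are strictly higher than those of the first switch of the current group. The first and last switches of a group then share an anchor. By monotonicity, so do all switches between them.

Suppose there are $k$ groups, and select the first switch of each. The selected switches have pairwise distinct anchors, and hence no common edge. For each, the \emph{connector} is the part of the middle line between its two edges. The connectors are pairwise disjoint.

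For a selected switch, follow its blue edge from the left anchor to the middle line, then the connector, and then its red edge to the right anchor. This curve joins two hull vertices inside the hull. It contains $a_0$ or $a_N$, or separates them within the hull. So it meets the $a_0$--$a_N$ path of $T$. Since $T$ is plane, that path contains one of the two anchors or has an edge meeting the connector.

Each vertex of the path accounts for at most one selected switch. So does each edge, since it meets the middle line at most once. Thus $k\le(d+1)+d$.
\end{proof}

A \emph{stretch} is a consecutive subsequence $e_i,\ldots,e_j$. It is a \emph{fan} if $e_i$ and $e_j$ have the same colour and the same anchor.

\begin{lemma}\label{lem:stretch}
Suppose a stretch is a fan or has only one colour, and $t$ increases by $\Delta t$ along it. Then it has at most $\frac56m\,\Delta t+m$ monochromatic links.
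\end{lemma}
\begin{proof}
By symmetry, suppose its first and last edges are blue. Let it have $R$ red--red links and $B$ blue--blue links. Lemma~\ref{lem:monotone} gives $\Delta v\le\frac23\Delta t$. Counting blue points in the height range of the stretch gives
\begin{equation}\label{eq:blue}
 B\le\tfrac23m\,\Delta t+m.
\end{equation}
This suffices if the stretch has one colour.

In a fan, $2\Delta u-\Delta v=0$, so $\Delta u=\Delta t/3$. A red--red link raises $u$ by at least $\sigma$, a blue--blue link raises it by at least $\sigma/2$, and no link lowers it. Hence
\[
 R+\tfrac12B\le\Delta u/\sigma=\tfrac12m\,\Delta t.
\]
Adding half of~\eqref{eq:blue} gives $R+B\le\frac56m\,\Delta t+\frac12m$.
\end{proof}

\subsection{The Combined Bound}

\begin{theorem}[A constant gap]\label{thm:gap}
On $P_{N,m}$, for every $d$,
\[
 \frac{\OPT_d}{\OPT}\le\frac{11}{12}+\frac{11}{\sqrt m}+\frac{d+1}{N}.
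\]
Consequently, $\inf_P\OPT_d/\OPT\le11/12$ for every $d$. Moreover, for each $\varepsilon\in(0,1/12]$ there are arbitrarily large point sets on which every plane spanning tree of length at least $(11/12+\varepsilon)\OPT$ has diameter $\Omega(\varepsilon^3n)$.
\end{theorem}
\begin{proof}
Take the $k\le2d+1$ groups of Lemma~\ref{lem:fans}. For a group with a common left anchor, the stretch from the blue edge of its first switch to the blue edge of its last switch is a fan. It contains every monochromatic link between those switches. For any other group, use the red edges instead.

The remaining monochromatic links lie before, between or after the groups, in at most $k+1$ stretches of one colour. No two of these at most $2k+1$ stretches share a link, so their values of $\Delta t$ sum to at most $2N$. Lemmas~\ref{lem:switches} and~\ref{lem:stretch} give
\[
 g\le1+32N\sqrt m+\tfrac53mN+(2k+1)m\le\tfrac53mN+32N\sqrt m+4(d+1)m.
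\]
By~\eqref{eq:length},
\[
 |T|\le\tfrac{11}3mN+42N\sqrt m+4(d+1)m.
\]
Dividing by the bound of Lemma~\ref{lem:zigzag} proves the first assertion. Letting $m$ and $N$ grow proves the second.

For the last assertion, take $m=\lceil(22/\varepsilon)^2\rceil$ and $N$ large. A tree of the stated length has $d+1\ge\varepsilon N/2$, while $n=O(N/\varepsilon^2)$.
\end{proof}

\section{Plane Trees of Unbounded Diameter}\label{sec:qptas}

By Theorem~\ref{thm:gap}, an approximation scheme must be able to return deep trees. We obtain one by using longer separators that may cross a few edges of the solution, following~\cite{AHW}.

\subsection{Balanced Polygons with Few Crossings}

An \emph{arc} is a directed segment between two points of $P$, from its tail to its head. A \emph{branching} is a set of pairwise noncrossing arcs with distinct tails and no directed cycle. Its underlying graph is a plane forest.

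\begin{external}[Miller~\cite{Miller}]\label{ext:miller}
Let a simple plane graph on $s$ vertices have only triangular faces. Give its vertices and faces nonnegative weights of total one, with no face weight above $2/3$. Then some simple cycle with $O(\sqrt s)$ vertices has weight at most $2/3$ strictly inside and at most $2/3$ strictly outside.
\end{external}

\begin{lemma}\label{lem:cut}
For $\delta\in(0,1)$ there is an integer $\ell=O(\delta^{-1}\log n)$ with the following property. Let $Q\subseteq P$ be nonempty and let $B$ be a branching with all tails in $Q$. Some simple polygon with at most $\ell$ vertices, all in $P^+$, crosses at most $\delta|Q|$ arcs of $B$ and has at most $\frac23|Q|$ points of $Q$ strictly on each side.
\end{lemma}
\begin{proof}
Let $0<\eta\le2/3$. Each segment on $P^+$ defines a subset of $Q$, namely the tails of the arcs of $B$ that it crosses. Each triangle on $P^+$ defines the subset of $Q$ in its interior. There are at most $(n+3)^3$ such subsets.

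Sample $s=\lceil4\eta^{-1}\ln(n+3)\rceil$ points of $Q$ independently and uniformly. A subset of size above $\eta|Q|$ is missed with probability at most $(n+3)^{-4}$. So some sample meets all of these large subsets.

Take that sample, its outgoing arcs in $B$ with their heads, and the frame. Extend this plane graph to a triangulation on at most $2s+3$ vertices. None of its edges crosses a sampled arc, so each crosses at most $\eta|Q|$ arcs of $B$. Similarly, each face contains at most $\eta|Q|$ points of $Q$ in its interior.

Weight each vertex and face by the fraction of $Q$ that it contains. External result~\ref{ext:miller} gives a balanced polygon with $O(\sqrt{\eta^{-1}\log n})$ sides. It crosses $O(|Q|\sqrt{\eta\log n})$ arcs. Take $\eta=c\delta^2/\log n$ for a sufficiently small constant $c>0$.
\end{proof}

\subsection{Algorithm and Analysis}

Put $\delta=\varepsilon/(4\log_{3/2}n)$ and take $\ell$ from Lemma~\ref{lem:cut}.

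\begin{algobox}{II. LongBranching}
\textbf{Input:} A set $Q\subseteq P$ and a set $E$ of allowed arcs with tails in $Q$.\par
\textbf{Output:} A branching contained in $E$.
\begin{enumerate}[leftmargin=6mm,itemsep=.3ex]
\item If $|Q|\le\ell/\delta$, return a longest branching in $E$, found by enumeration.
\item Enumerate the simple polygons on at most $\ell$ points of $P^+$ that have at most $\frac23|Q|$ points of $Q$ strictly on each side.
\item For each polygon and each of its two open sides, recurse on the points of $Q$ on that side. Allow the arcs of $E$ whose tail and relative interior lie on that side.
\item Return the longest union of two such results, or the empty set if there is no polygon.
\end{enumerate}
\end{algobox}

\begin{lemma}\label{lem:branching}
The algorithm returns a branching in $E$. Let $D$ be the largest distance in $P$, and put $\varphi(x)=x\log_{3/2}x$, with $\varphi(0)=0$. For every branching $B\subseteq E$, the returned length is at least $|B|-2\delta D\varphi(|Q|)$.
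\end{lemma}
\begin{proof}
Induct on $|Q|$. Both assertions are clear in Step~1.

Arcs from opposite sides of a polygon do not cross and have different tails. An arc from one side cannot end strictly on the other side, and polygon vertices are not tails. So any directed cycle in a union would lie on one side. Hence every union is a branching.

For the bound, use the polygon that Lemma~\ref{lem:cut} gives for $Q$ and $B$. Discard the arcs that it crosses and those whose tails are its vertices. At most $\delta|Q|+\ell\le2\delta|Q|$ arcs are discarded, each of length at most $D$. By general position, every other arc is allowed in one of the two recursive calls. Their point sets $Q_1,Q_2$ are disjoint and have size at most $\frac23|Q|$. Thus $\varphi(|Q_1|)+\varphi(|Q_2|)\le\varphi(|Q|)-|Q|$, which completes the induction.
\end{proof}

\begin{theorem}[Approximation scheme]\label{thm:qptas}
For every $\varepsilon\in(0,1)$, a plane spanning tree of length at least $(1-\varepsilon)\OPT$ can be computed deterministically in $n^{O(\varepsilon^{-2}\log^3n)}$ time.
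\end{theorem}
\begin{proof}
Run the algorithm on $P$ with all arcs allowed, and extend the resulting forest to a plane spanning tree. An optimal tree directed towards a root is a branching. By Lemma~\ref{lem:branching}, the output has length at least $\OPT-\varepsilon nD/2$.

By the triangle inequality, the stars at two points at distance $D$ have total length at least $nD$, as observed in~\cite{ARS}. So $\OPT\ge nD/2$, and the guarantee follows.

Each call makes $n^{O(\ell)}$ recursive calls, the depth is $O(\log n)$, and Step~1 takes $n^{O(\ell/\delta)}$ time. Since $\ell=O(\varepsilon^{-1}\log^2n)$, the time bound follows.
\end{proof}

\section{Overview and Open Problems}

Longest plane spanning trees of any fixed diameter can be found in polynomial time, and for general weights a linear exponent in the diameter is necessary under ETH. Shallow trees nevertheless cannot guarantee more than $11/12$ of the optimum. Ratios arbitrarily close to one are attainable in quasi-polynomial time.

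We have not obtained a polynomial-time approximation scheme, and its existence remains open. What is the limit of $\inf_P\OPT_d/\OPT$ as $d$ grows? By Theorem~\ref{thm:exact}, every smaller ratio is achievable in polynomial time, so a purely structural lower bound on this limit now yields an algorithm. Finally, does Theorem~\ref{thm:hard} hold for Euclidean lengths?

\section{Notation and Theorem Index}

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Item & Meaning & Location\\
\midrule
$P^+$; $\Delta$ & Points with the frame; frame triangle & Section~\ref{sec:model}\\
$\partial$; $\area$ & Boundary chain; signed area & Definition~\ref{def:chain}\\
$\A$; $\pt$ & Address tree; last point of an address & Definition~\ref{def:address}\\
$Z$; $F$ & Boundary and value of a state & Section~\ref{sec:exact}\\
$u,v,t$ & Heights of a long edge, and their sum & Section~\ref{sec:gap}\\
Theorem~\ref{thm:exact} & Exact algorithm for fixed diameter & Section~\ref{sec:exact}\\
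Theorem~\ref{thm:hard} & Lower bound on the exponent & Section~\ref{sec:hard}\\
Theorem~\ref{thm:gap} & The $11/12$ bound & Section~\ref{sec:gap}\\
Theorem~\ref{thm:qptas} & Quasi-polynomial approximation scheme & Section~\ref{sec:qptas}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
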